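# Nonlinear stability, wake growth and modulational instability of stationary waves in the AB system

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang, Wang, Zhang, Qi and Li found that breathers of the AB system become stationary waves when the frequency $k$ of the background $ae^{i(\omega x+kt)}$ vanishes, and that the linear instability gain of the background vanishes there too. We determine the nonlinear stability of the waves themselves. (1) For $k=0$ every profile is a stationary wave, and it is stable in amplitude for all time. (2) For $k=0$ and $\omega\ne0$, a disturbance of size $\delta$ moves a localized wave by at most $C\delta^{1/2}$ in the energy distance. The exponent is optimal. (3) For $k=\omega=0$ every localized wave is unstable in that distance. For real data, a pulse of area $\epsilon$ leaves a wake whose squared $L^2$ norm at time $T$ is asymptotic to $3(a^2\epsilon^2T/2)^{1/3}$. (4) For $k\neq0$ every wave that approaches the background at one end is unstable in amplitude.

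**The link between breather-to-soliton transitions and modulational stability is usually drawn from the dispersion relation of the background. For the AB system we prove that the transition condition is equivalent to nonlinear stability in amplitude. On the transition line we find a second threshold, which the linearized equations do not detect. It separates bounded wakes from wakes that grow without bound.**

## 1. Introduction

Breathers on a plane wave are closely tied to modulational instability (MI). In several integrable models they turn into solitons at special parameter values [1], and the MI gain has been observed to vanish at such transitions [2]. A vanishing gain is a linear property of the background. It does not decide whether the converted wave survives a disturbance.

We study this question for the AB system of baroclinic wave packets [3,4],
$$(\partial_T+c_1\partial_X)(\partial_T+c_2\partial_X)A=l_1A-l_2AB,\qquad (\partial_T+c_2\partial_X)B=(\partial_T+c_1\partial_X)|A|^2. \tag{1}$$
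Here $A$ is the packet amplitude, $B$ is the mean-flow correction, $c_1\ne c_2$ and $l_2>0$. Put
$$x=\frac{X-c_1T}{c_2-c_1},\qquad t=\frac{c_2T-X}{c_2-c_1},\qquad q=\sqrt{2l_2}\,A,\qquad N=l_1-l_2B .$$
The physical time is then $T=x+t$, and System (1) becomes
$$q_t=p,\qquad p_x=Nq,\qquad N_x=-\operatorname{Re}(\bar qp). \tag{2}$$
Its plane waves are
$$q=ae^{i(\omega x+kt)},\qquad p=ikq,\qquad N=-\omega k,\qquad a>0. \tag{3}$$

The Lax pair, the sine-Gordon reduction and the periodic waves of this system are treated in Refs. [4,5], and its Darboux transformation in Ref. [6]. Wang *et al.* [7] showed that breathers become multi-peak, M-shaped, W-shaped, antidark or periodic stationary waves when $k=0$, which is their condition $b=-\alpha/\beta$. They plotted twofold superpositions and noted that $k=0$ is a line of zero MI gain. Zhang *et al.* [8,9] extended the construction to several components.

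Long-time asymptotics for decaying $A$ were studied in Refs. [10,11], and for the closely related sharp-line Maxwell–Bloch equations by Li and Miller [12]. Inverse scattering for Maxwell–Bloch systems with nonzero background is developed in Ref. [13]. Formal modulation theory for sine-Gordon wave trains is given in Ref. [14]. We know of no nonlinear stability theorem for the converted waves of System (1).

Our aim is to prove the following classification.

| Background | Amplitude ($L^\infty$) | Energy distance |
|---|---|---|
| $k=0,\ \omega\ne0$ | stable, deviation at most $\delta$ | stable, optimal bound $C\delta^{1/2}$ |
| $k=0,\ \omega=0$ | stable, deviation at most $\delta$ | unstable, with an exact $T^{1/6}$ law for the $L^2$ norm of real wakes |
| $k\ne0$ | unstable in time $O(\log(1/\delta))$ | — |

Section 2 finds all stationary waves and proves their amplitude stability, which is elementary. Section 3 contains the main results, on the interaction of these waves with a pulse. Section 4 proves nonlinear MI off the transition line, and Section 5 concludes.

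## 2. Stationary nonlinear waves of arbitrary profile

We prescribe $C^1$ data at the physical time $T=0$:
$$(q,p,N)(x,-x)=(q_0,p_0,N_0)(x).$$
In the variables $(x,T)$, System (2) is a diagonal semilinear hyperbolic system. The method of characteristics gives a unique $C^1$ solution, which persists while it stays locally bounded. For $T\ge0$ its value at $(x,t)$ depends only on the data in $[-t,x]$, and it does so continuously in the supremum norm.

System (2) has the well-known first integral [4,5]
$$|p|^2+N^2=R(t)^2,\qquad R(t)=\big(|p_0(-t)|^2+N_0(-t)^2\big)^{1/2}. \tag{4}$$
Since $|q_t|\le R$, all solutions are global. We call $(p,N)$ the *pulse* and $\epsilon=\int_{\mathbb R}R\,dt$ its *area*.

**Theorem 1.** *(a) A solution with $q\not\equiv0$ has $q_t\equiv0$ if and only if $(q,p,N)=(f(x),0,0)$. The profile $f\in C^1$ is arbitrary.*

*(b) For every profile $f$ and all data with $\epsilon<\infty$,*
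$$\sup_{x,t}|q(x,t)-f(x)|\le\|q_0-f\|_\infty+\epsilon. \tag{5}$$
*Every $L^r$ norm of the pulse at time $T$ is independent of $T$. As $T\to\infty$, $q(x,T-x)$ converges locally uniformly in $x$.*

*Proof.* If $p\equiv0$, then $N=N(t)$ and $N(t)f(x)=0$, so $N\equiv0$. The converse is immediate. For (b), use (4) and $q(x,t)=q_0(x)+\int_{-x}^tp(x,t')\,dt'$. The tail of this integral at time $T$ is at most $\int_{T-x}^\infty R$. ∎

The transition condition therefore imposes no restriction on the shape of the wave. Estimate (5) covers all the converted waves of Ref. [7] and their superpositions of every order, with the same constant. The proof is unchanged for the focusing multi-component system, in which $q,p\in\mathbb C^n$ and $\bar qp$ is the Hermitian product.

## 3. Nonlinear wave–pulse interactions

The pulse moves with unit speed relative to the stationary wave and leaves a wake of length about $T$. Estimate (5) bounds the height of this wake. We now determine its total size.

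Write $q=e^{i\omega x}u$, $p=e^{i\omega x}P$ and $f=e^{i\omega x}g$, so that
$$u_t=P,\qquad P_x=-i\omega P+Nu,\qquad N_x=-\operatorname{Re}(\bar uP). \tag{6}$$
We call $f$ *localized* if there are constants $g_\pm$ of modulus $a$ with
$$|g(x)-g_\pm|+|g'(x)|=O(1/|x|)\qquad(x\to\pm\infty). \tag{7}$$
This includes the solitons and superpositions of Ref. [7]. Their tails decay exponentially, except for the rational W-shaped soliton $g=a(3-a^2x^2)/(1+a^2x^2)$, which also satisfies (7).

Define the energy distance and the size of a disturbance by
$$d(T)^2=\int_{\mathbb R}\Big[|u_x-g'|^2+(|u|-|g|)^2\Big]_{t=T-x}dx,\qquad \delta=\|q_0-f\|_\infty+d(0)+\epsilon.$$
As for the Gross–Pitaevskii equation, the distance compares moduli, so a constant phase shift of the background costs nothing. Below, $C$ and $c$ denote positive constants that may change from line to line.

**The bounded wake.** We first take $\omega\neq0$, which is the case plotted in Ref. [7].

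**Theorem 2.** *Let $\omega\ne0$ and let $f$ be localized. There are constants $C,c>0$, depending only on $f$ and $\omega$, with the following properties.*

*(a) If $\delta\le1$, then $d(T)\le C\delta^{1/2}$ for all $T\ge0$.*

*(b) For every small $\delta>0$, some compactly supported disturbance of size $\delta$ has $d(T)\ge c\,\delta^{1/2}$ for all $T\ge1/\delta$.*

*Proof of (a).* The usual conserved density $|u_x|^2-\frac14(|u|^2-a^2)^2$ is indefinite, so we construct a positive one that is almost conserved. Define real quantities by
$$w=|u|^2-a^2,\qquad j=\operatorname{Im}(\bar uu_x),\qquad Z=j+\tfrac12\omega w,$$
$$G+iJ=\bar uP,\qquad I=\operatorname{Im}(\bar u_xP),\qquad D=J-\omega N.$$
Equations (6) give
$$w_t=2G,\quad N_x=-G,\quad j_t=-I-\omega G,\quad J_x=I-\omega G,\quad Z_t=-I,\quad D_x=I.$$
We also have the algebraic identity $w_xJ-2jG=2(a^2+w)I$. It follows that
$$\begin{aligned}
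(|u_x|^2)_t&=2\omega I+Nw_x=(2\omega D+Nw)_x+wG,\\
(j^2)_t&=\omega(2a^2D-wJ)_x+(3\omega w-2j)I-\omega^2wG,\\
(Z^2)_t&=-2ZI.
\end{aligned}$$
The terms $wG$ cancel if we set
$$\mathcal E=|u_x|^2+\frac{j^2+Z^2}{\omega^2},\qquad F=2\omega D+Nw+\frac{2a^2D-wJ}{\omega}.$$
Using $\omega w=2(Z-j)$ and $|I|\le R|u_x|$, we obtain
$$\mathcal E_t-F_x=\frac{4(Z-2j)I}{\omega^2}\le\frac{5R}{|\omega|}\,\mathcal E. \tag{8}$$

By (5), $|u|\le\|g\|_\infty+1$, and hence $|F|\le CR$. Moreover
$$|u_x|^2+\tfrac18w^2\le\mathcal E\le C(|u_x|^2+w^2),$$
so $\mathcal E$ is comparable to $\mathcal E_0=|u_x|^2+(|u|-a)^2$.

Multiply (8) by $\exp\big(-5|\omega|^{-1}\int_{-\infty}^tR\big)$, which lies between $e^{-5/|\omega|}$ and $1$. Integrate over $x\in\Gamma$, $0\le x+t\le T$, where $\Gamma$ is a bounded interval. For each $t$ the $x$-integral of $F_x$ is at most $CR(t)$. Therefore
$$\int_\Gamma\mathcal E_0(x,T-x)\,dx\le C\int_\Gamma\mathcal E_0(x,-x)\,dx+C\epsilon. \tag{9}$$
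The constant does not depend on $\Gamma$ or $T$, so (9) also holds on half-lines.

On $|x|\ge1/\delta$, the integral of $|g'|^2+(|g|-a)^2$ is at most $C\delta$ by (7). By (9) and the triangle inequality, this region contributes at most $C\delta$ to $d(T)^2$.

On $|x|\le1/\delta$ we use $|u_t|+|u_{xt}|\le CR$. Both $u$ and $u_x$ change by at most $C\epsilon$. This region contributes at most $2d(0)^2+C\epsilon^2/\delta\le C\delta$.

*Proof of (b).* Let $\Lambda=\sqrt{a^2+\omega^2}$. Fix a $C^1$ function $\chi\ge0$ supported in $[0,1]$, with $\int\chi=1$ and $\hat\chi=\int\chi(t)e^{i\Lambda t}dt\ne0$. After a translation and a constant phase rotation, $|g-a|\le\delta$ for $x\ge-1$.

Take the data $(f,0,\delta\chi(-x))$. This disturbance has size $\delta$, and $|u-a|\le2\delta$ for $x\ge-1$.

For fixed $t$, the last two equations of (6) rotate the vector $(P,N)\in\mathbb R^3$. By Duhamel's formula, replacing $u$ by $a$ changes this vector by at most $2\delta(x+1)R(t)$ for $x\ge0$. With $u=a$ the solution has $\operatorname{Re}P=(a/\Lambda)R(t)\sin\Lambda(x+t)$.

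Integrate in $t$ and use $|u|-|g|=\operatorname{Re}(u-g)+O(\delta^2)$. For $x\ge0$ and $t\ge1$ this gives
$$|u|-|g|=\frac{a\delta}{\Lambda}\operatorname{Im}\big(\hat\chi e^{i\Lambda x}\big)+O\big(\delta^2(x+1)\big). \tag{10}$$
For a small fixed $c_0\le1/2$, the integral of the square of (10) over $0\le x\le c_0/\delta$ is at least $c\delta$. On this interval $T-x\ge1$ whenever $T\ge1/\delta$. ∎

For the equations linearized about $g\equiv a$, the first term of (10) is exact on all of $0\le x\le T-1$. Linear theory thus predicts $d(T)^2\asymp\delta^2T$ for every $\omega$. The saturation in Theorem 2 is a nonlinear effect.

**The growing wake.** The functional $\mathcal E$ is singular at $\omega=0$, and stability does fail there.

**Theorem 3.** *Let $\omega=0$ and let $f$ be localized.*

*(a) Suppose that $f$ is real, $q_0=f$ and $(p_0,N_0)=R_0(\sin\vartheta,\cos\vartheta)$. Here $R_0$ and $\vartheta$ are real $C^1$ functions, and $R_0$ is positive on a bounded open interval and zero elsewhere. Then*
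$$\int_{\mathbb R}|q(x,T-x)-f(x)|^2dx\sim3\Big(\frac{a^2\epsilon^2T}{2}\Big)^{1/3}\qquad(T\to\infty). \tag{11}$$

*(b) Let $f$ be real or complex. For all $0<\delta<a$ and $H>0$, some compactly supported disturbance of size $\delta$ has $d(T)>H$ at some time.*

Part (a) requires no smallness. It includes any single bump added to the mean flow, and the pulse enters (11) only through its area.

*Proof.* We show that the rescaled wake satisfies three differential inequalities, and that these have only one solution.

*Step 1: reduction.* After a sign change and a translation, $g_+=a$ and $R>0$ exactly on $(0,\ell)$. The solution is real by uniqueness. Hence $(p,N)=R(\sin\theta,\cos\theta)$ with
$$\theta=\vartheta(-t)+\int_{-t}^xq(y,t)\,dy .$$
As in Pohlmeyer's reduction [15], replace $t\in[0,\ell]$ by $s=\int_0^tR\in[0,\epsilon]$. For $x\ge0$,
$$\theta_x=q,\qquad q_s=\sin\theta,\qquad q(x,0)=f(x).$$
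The function $\theta_0(s)=\theta(0,s)$ is absolutely continuous, because it is $C^1$ in $t$. The scaling $(x,s,q)\mapsto(ax,s/a,q/a)$ lets us take $a=1$.

Put $v=q-1$ and
$$W=\int_0^x\sin\theta\,dy,\qquad M=\int_0^xv^2dy,\qquad K=\int_0^sW^2ds' .$$
Then $\theta_s=\theta_0'+W$, and $M(x,0)$ is bounded.

*Step 2: a priori bounds.* Let $x\ge1$. Integrating $\sin\theta=-(\cos\theta)_x-v\sin\theta$ gives
$$W=-\int_0^xv\sin\theta\,dy+O(1)=-\tfrac12M_s+O(1). \tag{12}$$
Next, $(W^2)_x=-2(\cos\theta)_s-2\theta_0'W_x$. Integrate this over $[0,x]\times[0,s]$, using $\cos\theta=(\sin\theta)_x-v\cos\theta$ and $v(\cdot,0)\in L^2(0,\infty)$. We find
$$K=2\int_0^xv\cos\theta\,dy-2\int_0^s\theta_0'W\,ds'+O(\sqrt x). \tag{13}$$

Let $\bar M=1+\max_{s'\le s}M(x,s')$. By (12), (13) and the Cauchy–Schwarz inequality,
$$|W|+K\le C\sqrt{x\bar M},\qquad \bar M\le C+2\sqrt{sK}.$$
Young's inequality then yields
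$$M\le C(1+x^{1/3}s^{2/3}),\qquad K\le C(x^{1/2}+x^{2/3}s^{1/3}),\qquad |W|\le Cx^{2/3}. \tag{14}$$
For any $b>0$,
$$\int_0^\epsilon|\theta_0'W|\,ds\le b\sqrt{\epsilon K(x,\epsilon)}+Cx^{2/3}\int_{|\theta_0'|>b}|\theta_0'|\,ds .$$
Letting $x\to\infty$ and then $b\to\infty$ shows that the second integral in (13) is $o(x^{2/3})$, uniformly in $s$.

*Step 3: rescaling.* For large $L$, define functions on $(0,\infty)\times(0,\epsilon)$ by
$$(\theta_L,v_L,W_L,M_L,K_L)(x,s)=\big(\theta,\ L^{1/3}v,\ L^{-1/3}W,\ L^{-1/3}M,\ L^{-2/3}K\big)(Lx,s).$$
By (14), every sequence $L\to\infty$ has a subsequence along which $M_L\to m$ and $K_L\to n$, locally weak-$*$ in $L^\infty$. The limits satisfy
$$0\le m\le Cx^{1/3}s^{2/3},\qquad 0\le n\le Cx^{2/3}s^{1/3}. \tag{15}$$
The definitions and (12)–(13) give, in the sense of distributions,
$$v_L^2\to m_x,\qquad W_L^2\to n_s,\qquad 2W_L\to-m_s,\qquad 2v_L\cos\theta_L\to n_x. \tag{16}$$

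We claim also that
$$\cos2\theta_L\to0,\qquad W_L^2\cos2\theta_L\to0,\qquad v_LW_L\cos\theta_L\to-\tfrac12. \tag{17}$$
Since $|v_s|\le1$, we have $\max_s|v|^3\le|v(x,0)|^3+3\int_0^\epsilon v^2ds$. By (14), the function $\nu_L(x)=\max_s|v(Lx,s)|$ therefore tends to zero in $L^3_{\rm loc}$. Now use the identities
$$\begin{aligned}
\cos2\theta&=\tfrac12(\sin2\theta)_x-v\cos2\theta,\\
W^2\cos2\theta&=\tfrac12(W^2\sin2\theta)_x-W\sin\theta\sin2\theta-vW^2\cos2\theta,\\
vW\cos\theta&=(v\sin\theta)_s-\sin^2\theta-\theta_0'v\cos\theta .
\end{aligned}$$
After rescaling, the terms on the right behave as follows.

- Each $x$-derivative carries a factor $1/L$ and acts on a family bounded in $L^1_{\rm loc}$.
- The term $W\sin\theta\sin2\theta$ becomes $O(L^{-1/3}|W_L|)$.
- The terms containing $v$ are bounded by $\nu_L$, $\nu_LW_L^2$ or $\nu_L|\theta_0'|$, or are the $s$-derivative of such a term. These tend to zero because $K_L$ is locally bounded and $\theta_0'\in L^1$.

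Only $-\sin^2\theta_L=\frac12(\cos2\theta_L-1)$ remains, which proves (17).

*Step 4: three inequalities.* Let $Y=(2s/x)^{1/3}$. Pass to the limit in the squares
$$(1+YW_L)^2,\qquad (v_L-Y\cos\theta_L)^2,\qquad (v_L+Y^2W_L\cos\theta_L)^2 .$$
By (16) and (17), the following distributions are nonnegative:
$$1-Ym_s+Y^2n_s,\qquad m_x-Yn_x+\tfrac12Y^2,\qquad m_x-Y^2+\tfrac12Y^4n_s. \tag{18}$$
Write
$$m=\frac{3s}{Y}(1+\mu),\qquad n=\frac{3s}{Y^2}(1+\kappa).$$
The functions $\mu$ and $\kappa$ are bounded by (15). Put $\xi=\log x$ and $\zeta=\log s$, and divide the last two expressions in (18) by $Y^2/2$. The inequalities become
$$\begin{aligned}
r_1&=\kappa-2\mu+3(\kappa-\mu)_\zeta\ge0,\\
r_2&=\mu-2\kappa+3(\mu-\kappa)_\xi\ge0,\\
r_3&=\mu+\kappa+3\mu_\xi+3\kappa_\zeta\ge0,
\end{aligned} \tag{19}$$
on the half-plane $\zeta<\log\epsilon$.

*Step 5: rigidity.* This step is in the spirit of the relative entropy method [16]. The coefficients in (19) are constant. By mollifying on a slightly smaller half-plane, we may assume that $\mu$ and $\kappa$ are smooth with bounded derivatives.

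Direct substitution gives
$$(3\partial_\xi+1)r_1+(3\partial_\zeta+1)r_2+r_3=0 .$$
Multiply by $e^{(\xi+\zeta)/3}$ and integrate over a quadrant $\xi<\xi_0$, $\zeta<\zeta_0$. The result is a sum of three nonnegative integrals equal to zero. Since the corner is arbitrary, $r_1=r_2=r_3=0$.

Consequently
$$0=2r_3-r_1-r_2=3(1+\partial_\xi+\partial_\zeta)(\mu+\kappa).$$
Boundedness along backward diagonals forces $\mu+\kappa=0$. The equation $r_2=0$ then reads $\mu+2\mu_\xi=0$, and boundedness gives $\mu=0$. The limit is unique, so the whole family $M_L$ converges weakly to $3(xs^2/2)^{1/3}$.

*Step 6: conclusion of (a).* Each $M_L$ is nondecreasing in $x$. By (12) and (14),
$$|M_L(x,\epsilon)-M_L(x,s)|\le C\sqrt{\epsilon-s}+o(1)\qquad(\tfrac12\le x\le2).$$
Compare $M_L(1,\epsilon)$ with the averages of $M_L$ over $[1-h,1]\times[\epsilon-h,\epsilon]$ and $[1,1+h]\times[\epsilon-h,\epsilon]$. Letting $L\to\infty$ and then $h\to0$ gives $M_L(1,\epsilon)\to3(\epsilon^2/2)^{1/3}$. Restoring $a$,
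$$\int_0^L(q-a)^2\big|_{s=\epsilon}\,dx\sim3(a^2\epsilon^2L/2)^{1/3}.$$

At time $T$ we have $q=f$ outside $[-\ell,T]$, and $q=q|_{s=\epsilon}$ on $[0,T-\ell]$. The two remaining intervals contribute $O(1)$ to (11). Since $f-a\in L^2(0,\infty)$, (11) follows.

*Step 7: proof of (b).* Apply (a) to the profile $f\equiv a$, with $\vartheta=0$ and $\epsilon=\delta$. Then $q>0$ by (5). Hence $\big\||q|-a\big\|_{L^2(-\ell,T)}>H$ at some time $T$, which we fix.

Now place the same pulse on the given profile, translated by $x_0$. As $x_0\to+\infty$, the profile tends uniformly to $g_+$ on the translated domain of dependence. Phase invariance and continuous dependence give $d(T)>H$ for large $x_0$. ∎

The equality $r_2=0$ also describes the wake. It says that $v_L-Y\cos\theta_L\to0$ in $L^2_{\rm loc}$. In the original variables, the oscillation inside the pulse has amplitude $(2as/x)^{1/3}$ in this mean-square sense.

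## 4. Nonlinear MI characteristics

We now show that the amplitude stability of Theorem 1 is lost whenever the transition condition fails. Using Darboux transforms as exact unstable orbits is a classical idea [17,18]. Here the spectral parameter must be chosen so that the breather is close to the background on an entire domain of dependence.

**Theorem 4.** *Let $k\ne0$. Let $q^\circ$ be a solution whose data approach those of (3), up to a constant phase and together with their first derivatives, as $x\to+\infty$ or as $x\to-\infty$. Fix $0<H<2a$.*

*For every small $\delta>0$ there is a compactly supported perturbation of the data, of norm at most $\delta$ in $W^{1,1}\cap W^{1,\infty}$, such that $|q|-|q^\circ|>H$ at some point with $0<T\le C\log(1/\delta)$.*

*Proof.* System (2) is the compatibility condition of
$$\psi_x=\begin{pmatrix}-i\lambda&q/2\\-\bar q/2&i\lambda\end{pmatrix}\psi,\qquad \psi_t=\frac{i}{4\lambda}\begin{pmatrix}N&-p\\-\bar p&-N\end{pmatrix}\psi .$$
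We use the Darboux transformation [6] in the following form. If $\psi\ne0$ solves this pair and $\eta=\operatorname{Im}\lambda>0$, then
$$\tilde q=q+8\eta\,\psi_1\bar\psi_2/|\psi|^2$$
is the first component of another solution of (2).

For the plane wave (3), put
$$h^2=a^2+(2\lambda+\omega)^2,\qquad z=\frac{h+2\lambda+\omega}{a},\qquad \Phi=h(x-x_*)+\frac{kh}{2\lambda}(t-t_*).$$
With $\rho=\omega x+kt$, the Lax pair is solved by $\psi=\operatorname{diag}(e^{i\rho/2},e^{-i\rho/2})\varphi$, where
$$\varphi=c_+e^{i\Phi/2}\binom{1}{iz}+c_-e^{-i\Phi/2}\binom{1}{-i/z}.$$

Start from $\lambda=-\omega/2+i\eta$ with $H/4<\eta<a/2$. There $h$ is real and nonzero. Since $k\ne0$, we can choose its sign so that $\operatorname{Im}(kh/\lambda)>0$. The map $\lambda\mapsto h$ is open, so a small change of $\lambda$ gives
$$4\eta>H,\qquad \operatorname{Im}h>0,\qquad \operatorname{Im}(kh/\lambda)>0. \tag{20}$$

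From $2\lambda+\omega=\frac a2(z-1/z)$ we get $4\eta=a(1+|z|^{-2})\operatorname{Im}z$, so $\operatorname{Im}z>0$. Choose $c_\pm$ so that $\varphi(x_*,t_*)=(1,1)^{\mathsf T}$. This is possible because $h\ne0$, and $c_+\ne0$ because $z\ne-i$. Then
$$|\tilde q(x_*,t_*)|=a+4\eta,\qquad \tilde q=\frac{\bar z}{z}\,ae^{i\rho}+O(e^{\operatorname{Im}\Phi})\quad(\operatorname{Im}\Phi\to-\infty).$$
The expansion may be differentiated. It therefore also controls $\tilde p=\tilde q_t$ and $\tilde N=\tilde q_{xt}/\tilde q$. Rotate $\tilde q$ by a constant phase so that its limit is the background of $q^\circ$.

Let $T_*=x_*+t_*$ be large. The domain of dependence of $(x_*,t_*)$ is $\Gamma=[x_*-T_*,x_*]$. By (20), $\operatorname{Im}\Phi\le C-cT_*$ on the unit neighbourhood $\Gamma'$ of $\Gamma$ in the line $T=0$.

Keeping $T_*$ fixed, move $x_*$ far towards the end where the data of $q^\circ$ converge. The data of $q^\circ$ and $\tilde q$ then differ by $O(e^{-cT_*})$ in $C^1(\Gamma')$. By continuous dependence we can also ensure $|q^\circ(x_*,t_*)|<a+4\eta-H$.

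Use a cutoff to form data equal to those of $\tilde q$ on $\Gamma$ and to those of $q^\circ$ outside $\Gamma'$. The perturbation has norm $O(T_*e^{-cT_*})$, which is at most $\delta$ for $T_*=C\log(1/\delta)$. The perturbed solution equals $\tilde q$ at $(x_*,t_*)$, so $|q|-|q^\circ|>H$ there. ∎

Theorem 4 applies to the plane wave itself, and to every breather or rogue wave that is localized along $T=0$.

## 5. Conclusions

The transition condition $k=0$ of Ref. [7] is necessary and sufficient for nonlinear stability in amplitude under localized disturbances. On the transition line this holds for every stationary profile, whether or not it comes from a breather.

The energy distance divides this line further. For $\omega\ne0$, all localized stationary waves are stable, with optimal exponent $1/2$. For $\omega=0$, they are all unstable, although the MI gain is zero, and real wakes obey the law (11). That law is proved here only for real data. The exact growth rate for complex data at $\omega=0$ remains open.

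## References

1. A. Chowdury, A. Ankiewicz, N. Akhmediev, Proc. R. Soc. A 471 (2015) 20150130.
2. C. Liu, Z.-Y. Yang, L.-C. Zhao, W.-L. Yang, Phys. Rev. E 91 (2015) 022904.
3. J. Pedlosky, J. Atmos. Sci. 29 (1972) 680.
4. J. D. Gibbon, I. N. James, I. M. Moroz, Proc. R. Soc. Lond. A 367 (1979) 219.
5. A. M. Kamchatnov, M. V. Pavlov, J. Phys. A 28 (1995) 3279.
6. R. Guo, H.-Q. Hao, L.-L. Zhang, Nonlinear Dyn. 74 (2013) 701.
7. L. Wang, Z.-Q. Wang, J.-H. Zhang, F.-H. Qi, M. Li, *Stationary nonlinear waves, superposition modes and modulational instability characteristics in the AB system*, arXiv:1601.07029.
8. H.-S. Zhang, L. Wang *et al.*, *Transformed nonlinear waves, state transitions and modulation instability in a three-component AB model for the geophysical flows*, Nonlinear Dyn. 102 (2020).
9. H.-S. Zhang, L. Wang *et al.*, *Mechanisms of stationary converted waves and their complexes in the multi-component AB system*, Physica D 419 (2021).
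10. S. Chen, Z. Yan, *Long-time asymptotics of solutions for the coupled dispersive AB system with initial value problems*, J. Math. Anal. Appl. (2021).
11. J.-Y. Zhu, Y. Chen, arXiv:2205.03179.
12. S. Li, P. D. Miller, arXiv:2105.13293.
13. G. Biondini, I. Gabitov, G. Kovačič, S. Li, arXiv:1907.06231.
14. A. M. Kamchatnov, arXiv:2301.04360 and arXiv:2609.04873.
15. K. Pohlmeyer, Commun. Math. Phys. 46 (1976) 207.
16. C. M. Dafermos, Arch. Ration. Mech. Anal. 70 (1979) 167.
17. N. Ercolani, M. G. Forest, D. W. McLaughlin, Physica D 43 (1990) 349.
18. V. E. Zakharov, A. A. Gelash, Phys. Rev. Lett. 111 (2013) 054101.
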